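\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\diam}{diam}

\title[Transient long-range DLA]{One-dimensional long-range diffusion limited
aggregation: a short proof of the transient case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study diffusion-limited aggregation on $\Z$ driven by a symmetric walk
whose steps have tail exponent $\alpha\in(0,1)$. We give a short proof that the
aggregate of $n$ particles has diameter $n^{\max(2,1/\alpha)+o(1)}$. This
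contains the bounds of Amir, Angel and Kozma, which matched for
$\alpha<\frac13$, and confirms their conjecture in the remaining range.
\end{abstract}

\maketitle

\section{Introduction}

In diffusion-limited aggregation (DLA) a set grows from a single site by
capturing random walkers. The walkers arrive from far away, one at a time, and
each settles at the site from which it first tries to step onto the set. On
$\Z$ the model becomes interesting when the walk can make long jumps. This
version was introduced by Amir, Angel, Benjamini and Kozma \cite{partI}, and
studied further in \cite{partII,partIII}.

Our subject is the transient case. We write $A_n$ for the aggregate of $n$
particles, $D_n$ for its diameter and $\capa A_n$ for its capacity (see
\S\ref{sec:not} and \S\ref{sec:defs} for the definitions).

\begin{thm}\label{T:main}
Let $0<\alpha<1$, and let $R$ be a symmetric random walk on $\Z$ with
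$\P(R_1-R_0=x)\approx|x|^{-1-\alpha}$ for all large $|x|$. Then almost surely:
\begin{enumerate}
\item If $0<\alpha\le\frac12$, then $D_n=n^{1/\alpha+o(1)}$ and
  $\capa A_n=n^{1-o(1)}$.
\item If $\frac12\le\alpha<1$, then $D_n=n^{2+o(1)}$ and
  $\capa A_n=n^{2-2\alpha+o(1)}$.
\end{enumerate}
\end{thm}

Amir, Angel and Kozma \cite{partII} proved the first clause for
$\alpha<\frac13$. For $\frac13<\alpha<1$ they obtained
\[
n^{\max(2,1/\alpha)+o(1)}\le D_n\le n^{\frac{2}{\alpha(2-\alpha)}+o(1)},
\]
and conjectured that the lower bound is the truth. Theorem~\ref{T:main}
contains both results, which are clauses (4) and (5) of Theorem~1 in
\cite{partII}, and it proves the conjecture. In particular the exponent has a
phase transition at $\alpha=\frac12$. The other three clauses of that theorem
concern recurrent walks. They are quoted there from \cite{partI}, and are not
treated here.

\subsection{Proof ideas}

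As in \cite{partII}, the difficulty is to show that the capacity is large.
In continuous time particles arrive at a rate equal to the capacity, so we must
show that the aggregate grows quickly. The proof in \cite{partII} splits the
aggregate into distant branches and couples these with independent copies of
DLA. The coupling requires that the branches not interact at all, and this is
the source of the restriction $\alpha<\frac13$.

We allow the branches to interact, and measure progress by a quantity for which
interaction does no harm. Say that an interval is \emph{screened} if a walk
started at a uniform point of it has a fair chance of hitting the aggregate. It
does not matter which part of the aggregate is hit. Let $T(L)$ be the expected
time needed to screen the interval of radius $L$ around a particle, for the
\emph{worst} initial configuration. Since we took the worst case, the Markov
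property lets us use $T(L)$ at every particle and at any time.

Now let $M\ge L$. As long as $[-M,M]$ is not screened, particles can land
freely on much of it. Consider four stages.
\begin{enumerate}
\item Screen $[-L,L]$. This takes time $T(L)$, and from then on $[-M,M]$ gains
  particles at rate $L^{1-\alpha}$.
\item Wait for $\sqrt M$ particles in $[-M,M]$. This takes time
  $\sqrt M L^{\alpha-1}$.
\item Wait for their long jumps to plant $(M/L)^{1-\alpha}$ well-separated
  seeds in $[-M,M]$. Seeds appear at rate $\sqrt M M^{-\alpha}$, so this too
  takes time $\sqrt M L^{\alpha-1}$.
\item Wait until half of the seeds have screened their own intervals of radius
  $L$. By Markov's inequality this takes time $2T(L)$.
\end{enumerate}
The small screened intervals are then numerous enough to screen $[-M,M]$. Thus,
roughly,
\[
T(M)\le 3T(L)+C\sqrt M L^{\alpha-1},
\]
and iterating this one inequality gives the theorem for all $\alpha$ at once.

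Several ingredients come from earlier work. The continuous-time process, the
passage from capacity to diameter, and the picture of distant particles
founding aggregates of their own are from \cite{partII}. Recursions in which
long jumps join clusters of a smaller scale are familiar from the work of
Biskup \cite{B04} on long-range percolation, of Chatterjee and Dey \cite{CD16}
on long-range first-passage percolation, and of Hallatschek and Fisher
\cite{HF14} on long-range dispersal. In those models clusters do not hinder one
another. The worst-case screening time is what makes such a recursion available
for DLA.

\subsection{Where is the work?}

The heart of the paper is Proposition~\ref{P:step} in Section~\ref{sec:main},
which makes the four stages precise. Section~\ref{sec:defs} defines the
process, and Section~\ref{sec:ineq} contains elementary estimates. The only
outside result we use is the heat kernel estimate of Bass and Levin
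\cite{BL02}, on which \cite{partII} also relies.

\subsection{Notations}\label{sec:not}

We write $p(x)=\P_0(R_1=x)$ for the step distribution and
$G(x)=\sum_{n\ge0}\P_0(R_n=x)$ for the Green function. For a finite non-empty
set $A\subset\Z$, put
\begin{align*}
h_A(x)&=\P_x(R_n\in A\text{ for some }n\ge0), && x\in\Z,\\
e_A(a)&=\P_a(R_n\notin A\text{ for all }n\ge1)
       =\sum_x p(x-a)\bigl(1-h_A(x)\bigr), && a\in A.
\end{align*}
Note that $1-h_A$ vanishes on $A$. The capacity is
$\capa A=\sum_{a\in A}e_A(a)$, so $\capa A\le|A|$.

The letters $c$ and $C$ stand for positive constants that depend only on $p$,
and may change at each appearance. Constants with a subscript are fixed. We
write $X\approx Y$ if $cY\le X\le CY$. Scales such as $L$, $M$ and $r$ are real
numbers, and intervals are intersected with $\Z$.

\section{The gluing measure}\label{sec:defs}

Throughout, $R$ is as in Theorem~\ref{T:main}. We fix an integer $x_0\ge1$ such
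that $p(x)\approx|x|^{-1-\alpha}$ for $|x|\ge x_0$.

\begin{lemma}\label{L:G}
$G(x)\approx(1+|x|)^{\alpha-1}$.
\end{lemma}

\begin{proof}
Bass and Levin \cite[Theorem 1.1]{BL02} show that if $p$ is symmetric, $p(0)=0$
and $p(x)\approx|x|^{-1-\alpha}$ for \emph{all} $x\ne0$, then
\[
\P_0(R_n=x)\approx\min\bigl(n^{-1/\alpha},\,n|x|^{-1-\alpha}\bigr)
\qquad\text{for all }n\ge2,\ x\in\Z.
\]
Summing over $n$, separately below and above $|x|^\alpha$, gives the lemma for
such walks. An atom at $0$ only multiplies $G$ by a constant.

In general, the two-step distribution satisfies
$(p*p)(x)\approx(1+|x|)^{-1-\alpha}$ for all $x$, so the lemma holds for its
Green function $G_2$. We have $G=G_2+p*G_2$, and $p\le C\,p*p$ gives
$p*G_2\le C\,p*p*G_2\le CG_2$. Hence $G\approx G_2$.
\end{proof}

In particular $R$ is transient, and decomposing at the last visit to $A$ gives
\begin{equation}\label{eq:last}
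h_A(x)=\sum_{a\in A}G(x-a)e_A(a).
\end{equation}
Clearly $h_A$ increases with $A$. So does the capacity: if $A\subset B$, then
by \eqref{eq:last} and the symmetry of $G$,
\[
\capa A=\sum_{a\in A}e_A(a)h_B(a)=\sum_{b\in B}e_B(b)h_A(b)\le\capa B.
\]

\begin{defn}
For $x\in\Z$ let
\begin{equation}\label{eq:rate}
\lambda_A(x)=\bigl(1-h_A(x)\bigr)\sum_{a\in A}p(x-a),
\end{equation}
so that $\sum_x\lambda_A(x)=\capa A$. \emph{DLA} is the Markov chain with
$A_1=\{0\}$ in which $A_{n+1}=A_n\cup\{x\}$ with probability
$\lambda_{A_n}(x)/\capa A_n$.
\end{defn}

This is the definition in \cite[\S2]{partII}. There it is motivated as the
limiting law of the site from which a distant walker, conditioned to hit $A_n$,
enters $A_n$. We use only the formula, which makes sense for every walk in
Theorem~\ref{T:main}.

\section{Inequalities}\label{sec:ineq}

\subsection{General inequalities for screening}

For $L\ge1$ and $y\in\Z$, let
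\[
W_L(y)=W_L(y;A)=\text{the average of $h_A$ over }[y-L,y+L].
\]
This number lies in $[0,1]$ and increases with $A$.

\begin{lemma}\label{L:W}
$W_L(y)\approx\sum_{a\in A}e_A(a)\,(L+|y-a|)^{\alpha-1}$. In particular,
\begin{equation}\label{eq:cap}
\capa A\ge cL^{1-\alpha}W_L(0),\qquad\text{and}\qquad
\capa A\le CL^{1-\alpha}\ \text{ if }A\subset[-L,L].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:last} and Lemma~\ref{L:G}, it suffices to check that the average
of $(1+|x-a|)^{\alpha-1}$ over $x\in[y-L,y+L]$ is comparable to
$(L+|y-a|)^{\alpha-1}$. If $|y-a|>2L$ this is true of each term. Otherwise each
term is at least $(4L)^{\alpha-1}$, while their sum is at most
$\sum_{|z|\le3L}(1+|z|)^{\alpha-1}\le CL^\alpha$. The bounds \eqref{eq:cap}
follow, the second because $W_L(0)\le1$.
\end{proof}

The next lemma compares two scales. Its first part says that a small interval
is screened either by nearby particles or together with a larger interval. Its
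second part says that many small screened intervals screen a large one; it is
related to the capacity computations for sparse sets in \cite[\S3.1]{partII}.

\begin{lemma}\label{L:scales}
There is a constant $C_1$ such that the following hold for all $A$ and all
$1\le L\le M$.
\begin{enumerate}
\item $\displaystyle W_L(0)\le C_1L^{\alpha-1}
  \sum_{a\in A,\ |a|\le M/2}e_A(a)+C_1W_M(0)$.
\item If $m\ge(M/L)^{1-\alpha}$ and $y_1,\dots,y_m\in[-M,M]$ are at distance at
  least $M/(8m)$ from one another, then
  $\sum_{j=1}^mW_L(y_j)\le C_1mW_M(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from Lemma~\ref{L:W}, since $L+|a|\ge(M+|a|)/3$ when
$|a|>M/2$. For the second part, by the same lemma it is enough to show that for
every $a\in\Z$,
\[
\sum_{j=1}^m(L+|y_j-a|)^{\alpha-1}\le Cm(M+|a|)^{\alpha-1}.
\]
If $|a|>2M$ this holds term by term. If $|a|\le2M$, list the points on each
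side of $a$ in order of their distance from $a$. This bounds the sum by
\[
2L^{\alpha-1}+2\sum_{i=1}^m\Bigl(\frac{iM}{8m}\Bigr)^{\alpha-1}
\le2L^{\alpha-1}+CmM^{\alpha-1}\le CmM^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{From capacity to diameter}

The capacity enters the upper bound on the diameter through the number
\[
S_n=\sum_{k=1}^n\E\frac1{\capa A_k}.
\]
The following lemma is a condensed form of the arguments in
\cite[\S3.3]{partII}.

\begin{lemma}\label{L:diam}
For $n\ge2$ and $r\ge1$,
\[
\P(D_n\le r)\le\exp\bigl(-c\max(nr^{-\alpha},n^2/r)\bigr)
\qquad\text{and}\qquad
\P(D_n>r)\le CnS_nr^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Suppose $D_k\le r$. Then $A_k\subset[-r,r]$, so
$\capa A_k\le\min(k,Cr^{1-\alpha})$ by \eqref{eq:cap}. If $K$ is a large enough
constant, \eqref{eq:last} and Lemma~\ref{L:G} give
$h_{A_k}(x)\le Cr^{1-\alpha}(|x|-r)^{\alpha-1}\le\frac12$ for all $|x|\ge Kr$.
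Summing \eqref{eq:rate} over these $x$,
\[
\P(D_{k+1}>r\mid A_k)\ge\frac{ckr^{-\alpha}}{\capa A_k}
\ge c\max(r^{-\alpha},k/r).
\]
Multiplying the complementary probabilities over $k<n$ proves the first bound.

If the new particle is at $x$, then $\Delta_k=D_{k+1}-D_k$ is at most $|x-a|$
for every $a\in A_k$. Using $1-h\le1$ in \eqref{eq:rate}, and $\alpha<1$, we get
\[
\E\bigl[\min(1,\Delta_k/r)\mid A_k\bigr]
\le\frac{k}{\capa A_k}\sum_zp(z)\min(1,|z|/r)
\le\frac{Ckr^{-\alpha}}{\capa A_k}.
\]
The event $D_n>r$ forces $\sum_{k<n}\min(1,\Delta_k/r)\ge1$, so the second
bound follows from Markov's inequality.
\end{proof}

\section{Less than one moment}\label{sec:main}

It remains to bound $S_n$. We shall prove the following, and then deduce
Theorem~\ref{T:main}.

\begin{thm}\label{T:time}
Let $q=2-2\alpha$. For all integers $n,k\ge1$,
\[
S_n\le C^k\,n^{1/(1+q+\dots+q^k)}.
\]
\end{thm}

\subsection{Continuous time}

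Let $(B_t)_{t\ge0}$ be the Markov process, started from any finite non-empty
set, in which the site $x$ is added at rate $\lambda_{B_t}(x)$. The total rate
is $\capa B_t\le|B_t|$, so there is no explosion. If $B_0=\{0\}$, the
successive states form the DLA, and $S_n$ is the expected time of the $n$th
addition.

We will bound waiting times as follows. Suppose some additions are marked,
according to a rule that depends on the added site and on the past. Let
$\sigma\le\sigma'$ be stopping times with $\sigma<\infty$. If marked additions
occur at rate at least $\rho$ throughout $[\sigma,\sigma')$, and at most $N$ of
them occur in $(\sigma,\sigma']$, then
\begin{equation}\label{eq:wait}
\E(\sigma'-\sigma)\le N/\rho.
\end{equation}
Indeed, the expected number of marked additions equals the expected integral of
their rate.

\subsection{From one scale to the next}

For $L\ge1$ and $0<\delta\le1$, define the \emph{screening time}
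\[
T(L,\delta)=\sup_{A\ni0}\
\E\bigl[\inf\{t\ge0:W_L(0;B_t)\ge\delta\}\bigm|B_0=A\bigr],
\]
where the supremum is over all finite sets containing $0$. Since $h_A(0)=1$ for
such sets, we have $T(1,\frac13)=0$.

\begin{prop}\label{P:step}
There is a constant $c_0\in(0,1)$ such that for all $1\le L\le M$ and
$0<\delta\le1$,
\[
T(M,c_0\delta)\le3\,T(L,\delta)+C\delta^{-1}\sqrt M\,L^{\alpha-1}.
\]
\end{prop}

\begin{proof}
Take $c_0=\min\bigl(\frac1{2C_1},\frac1{48x_0}\bigr)$. We may assume
$T(L,\delta)<\infty$. Fix an initial set containing $0$, let $I=[-M,M]$, and
let $\sigma$ be the first time at which $W_M(0)\ge c_0\delta$. Here and below
$W$, $h$ and $e$ refer to the current set $B_t$. We must bound $\E\sigma$. We
may assume $M\ge16x_0$, since otherwise $W_M(0)\ge1/(3M)\ge c_0$ from the
start, and $\sigma=0$.

Before time $\sigma$ we have $W_M(0)\le\frac12$, so
$\sum_{x\in I}(1-h(x))\ge M/2$. Only vacant sites contribute to this sum, and
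each contributes at most $1$. Let $a\in I$, and let $F\subset I$ contain all
but at most $M/4$ of the vacant sites of $I$. Discarding also the sites with
$|x-a|<x_0$, we find that before time $\sigma$,
\begin{equation}\label{eq:room}
\sum_{x\in F}p(x-a)\bigl(1-h(x)\bigr)
\ge cM^{-1-\alpha}\Bigl(\frac M2-\frac M4-2x_0\Bigr)\ge cM^{-\alpha}.
\end{equation}

\smallskip\noindent\emph{Stage 1: screening the small interval.}
Let $\sigma_1$ be the first time at which $W_L(0)\ge\delta$, or $\sigma$ if
that comes earlier. By definition,
\[
\E\sigma_1\le T(L,\delta).
\]

\smallskip\noindent\emph{Stage 2: collecting particles.}
Let $\sigma_2$ be the first time $t\ge\sigma_1$ at which
$|B_t\cap I|\ge\sqrt M$, or $\sigma$ if that comes earlier. For
$\sigma_1\le t<\sigma$ we have $W_L(0)\ge\delta$ and $C_1W_M(0)\le\delta/2$, so
the first part of Lemma~\ref{L:scales} gives
\begin{equation}\label{eq:mass}
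\sum_{a\in B_t,\ |a|\le M/2}e(a)\ge c\delta L^{1-\alpha}.
\end{equation}
For each such $a$, consider the sum $e(a)=\sum_xp(x-a)(1-h(x))$. The sites
outside $I$ contribute at most $CM^{-\alpha}$, and by \eqref{eq:room} the sites
in $I$ contribute at least $cM^{-\alpha}$. Hence the sites in $I$ contribute at
least $c\,e(a)$. Summing over $a$ and using \eqref{eq:rate} and
\eqref{eq:mass}, we see that sites of $I$ are added at rate at least
$c\delta L^{1-\alpha}$. At most $\sqrt M$ are added during this stage, so by
\eqref{eq:wait},
\[
\E(\sigma_2-\sigma_1)\le C\delta^{-1}\sqrt M\,L^{\alpha-1}.
\]

\smallskip\noindent\emph{Stage 3: planting seeds.}
Let $m=\lceil(M/L)^{1-\alpha}\rceil$ and $\ell=M/(8m)$. Call a site of $I$ a
\emph{seed} if it is added after time $\sigma_2$ and lies at distance at least
$\ell$ from all earlier seeds. Let $\sigma_3$ be the time at which the $m$th
seed appears, or $\sigma$ if that comes earlier.

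Each seed disqualifies at most $2\ell$ vacant sites. So for
$\sigma_2\le t<\sigma_3$ at most $2\ell m=M/4$ vacant sites are disqualified,
and \eqref{eq:room} applies to the set $F$ of eligible sites. Summing it over
the at least $\sqrt M$ points $a\in B_t\cap I$ shows that seeds appear at rate
at least $cM^{1/2-\alpha}$. Since $m\le2(M/L)^{1-\alpha}$, \eqref{eq:wait}
gives
\[
\E(\sigma_3-\sigma_2)\le CmM^{\alpha-1/2}\le C\sqrt M\,L^{\alpha-1}.
\]

\smallskip\noindent\emph{Stage 4: letting the seeds grow.}
If $\sigma_3<\sigma$, there are $m$ seeds $y_1,\dots,y_m$ at time $\sigma_3$.
Let $s_j\ge0$ be the further time needed until $W_L(y_j)\ge\delta$. By the
strong Markov property and translation invariance, each $s_j$ has conditional
expectation at most $T(L,\delta)$ given the process up to time $\sigma_3$. At
least half of the $s_j$ are at most $s=\frac2m\sum_js_j$. Therefore at time
$\sigma_3+s$, by the second part of Lemma~\ref{L:scales},
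\[
\frac{\delta m}2\le\sum_{j=1}^mW_L(y_j)\le C_1mW_M(0).
\]
Thus $W_M(0)\ge c_0\delta$ at that time, which means that
$\sigma\le\sigma_3+s$. It follows that
\[
\E(\sigma-\sigma_3)\le2\,T(L,\delta).
\]
Adding the bounds for the four stages proves the proposition.
\end{proof}

\subsection{Putting the scales together}

\begin{proof}[Proof of Theorem~\ref{T:time}]
Let $t=n^{1/(1+q+\dots+q^k)}$, and for $0\le j\le k$ put
\[
L_j=t^{2(1+q+\dots+q^{j-1})},\qquad\delta_j=c_0^j/3,
\]
with $L_0=1$. The $L_j$ are non-decreasing, and since $1-\alpha=q/2$,
\[
\sqrt{L_{j+1}}\,L_j^{\alpha-1}=t\qquad\text{and}\qquad L_k^{1-\alpha}=n/t.
\]
Proposition~\ref{P:step} therefore gives
$T(L_{j+1},\delta_{j+1})\le3T(L_j,\delta_j)+Cc_0^{-j}t$. As
$T(L_0,\delta_0)=0$, we conclude that $T(L_k,\delta_k)\le C^kt$.

Start the process from $\{0\}$. Once $W_{L_k}(0)\ge\delta_k$, the capacity
stays above $c\delta_kn/t$ by \eqref{eq:cap}. By \eqref{eq:wait}, $n$ further
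particles then arrive in expected time at most $Ct/\delta_k$. Hence
$S_n\le T(L_k,\delta_k)+Ct/\delta_k\le C^kt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\gamma=\max(0,2\alpha-1)$ and $\beta=(1+\gamma)/\alpha=\max(2,1/\alpha)$.
As $k\to\infty$ the exponent in Theorem~\ref{T:time} tends to
$\max(0,1-q)=\gamma$, so
\[
S_n\le n^{\gamma+o(1)}.
\]
Fix $\eps\in(0,1)$. Lemma~\ref{L:diam} gives
\[
\P(D_n\le n^{\beta-\eps})\le\exp(-cn^{\alpha\eps}),\qquad
\P(D_n>n^{\beta+\eps})\le n^{-\alpha\eps+o(1)}.
\]
By monotonicity of the capacity, $\E[1/\capa A_n]\le S_n/n$, so Markov's
inequality gives
\[
\P(\capa A_n\le n^{1-\gamma-\eps})\le n^{-\eps+o(1)}.
\]
All three bounds are summable over $n=2^j$. Since $D_n$ and $\capa A_n$ are
non-decreasing and $\eps$ is arbitrary, the Borel--Cantelli lemma shows that
almost surely $D_n=n^{\beta+o(1)}$ and $\capa A_n\ge n^{1-\gamma-o(1)}$.
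Finally, by \eqref{eq:cap},
\[
\capa A_n\le\min\bigl(n,CD_n^{1-\alpha}\bigr)\le n^{1-\gamma+o(1)}.\qedhere
\]
\end{proof}

\begin{rem}
The errors can be made explicit by letting $k$ depend on $n$. For
$\alpha\ne\frac12$, take $k=\lceil\log\log n/|\log q|\rceil$. The exponent in
Theorem~\ref{T:time} is then at most $\gamma+1/\log n$, so
$S_n\le n^\gamma(\log n)^C$ for large $n$. The last proof then shows that the
factors $n^{o(1)}$ in Theorem~\ref{T:main} eventually lie between
$(\log n)^{-C}$ and $(\log n)^C$. For $\alpha=\frac12$, the choice
$k=\lceil\sqrt{\log n}\,\rceil$ gives the same conclusion with
$\exp(\pm C\sqrt{\log n})$.
\end{rem}

\end{document}
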